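# Wilson Loops without Black Holes in 2+1 dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

In 2+1 dimensional Chern-Simons gravity with gauge group $SO(2,2)$, the Wilson loops of three massive, spinless sources reproduce the exterior of any spinning BTZ black hole. They do so in an exact, periodic spacetime with no collisions, no closed causal curves and no horizon. The motion is nonlinearly stable, so an open set of three-body states, reaching arbitrarily large masses, never collapses.

---

Three dimensional gravity with a negative cosmological constant is a Chern-Simons theory of the Anti-de Sitter (AdS) group $SO(2,2)$.${}^{1}$ Point masses are conical lines,${}^{2}$ the black hole of Bañados, Teitelboim and Zanelli (BTZ) is a quotient of AdS space,${}^{3}$ and both are labelled by holonomies.${}^{4}$ Vaz and Witten${}^{5}$ derived the BTZ identification from the Wilson loop around one source. The holonomy of that source is a boost, so it is not a particle on a timelike line. For several sources they expressed the matching condition as an ordered product of loops, but left its geometry open.

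This product has since been used to predict the fate of the sources. Black holes have been built from two particles,${}^{6}$ and from any number of particles meeting at a point.${}^{7}$ Birmingham and Sen${}^{8}$ argued that a black hole forms, from two bodies or from many, when the left and right parts of the total loop are both hyperbolic. Gundlach${}^{9}$ computed the total mass $M$ and spin $J$ of a general pair and conjectured that its threshold is $M=|J|$. Horizonless bodies with a BTZ exterior are known for matter with pressure,${}^{10}$ although a static circular shell around a non-negative mass needs $M<1$ to obey the dominant energy condition.${}^{11}$ We know of no earlier example made of point particles. Here we solve the matching conditions for three particles, obtain every BTZ exterior, and show that the many-body criterion fails at every mass.

We use units with $l=8G=1$, in which AdS space has $M=-1$. Fix any $M$ and $J$ with

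$$M>|J|-\tfrac14 . \tag{1}$$

This includes all black holes, extremal or not. We will prove that there is a spacetime with the following properties.

(i) It is homeomorphic to $\mathbb R^3$ and is locally AdS away from three disjoint timelike lines $O$, $A$, $B$. Around each line it is the cone of a spinless source with positive deficit angle.

(ii) A neighborhood of infinity is isometric, for all time, to a region $r>r_0$ of the BTZ metric with mass $M$ and spin $J$.

(iii) A continuous function $T$ increases strictly along every future directed causal curve. A future inextendible causal curve either reaches infinity or has $T\to\infty$, and likewise to the past.

(iv) Every point can send signals to infinity and receive signals from it. There is thus no horizon.

(v) An isometry advances $T$ by a positive constant.

(vi) Any holonomies of three spinless sources which are close enough to those of this solution are realized by a spacetime obeying (i)–(iv), with its own $M$ and $J$. The three masses may also vary.

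The source $O$ will sit at the center. The sources $A$ and $B$ will circle it in opposite directions at a large radius, and will take turns passing on the inside.

Represent $\mathbb R^{2,2}$ by real $2\times2$ matrices $q$. AdS space is $\det q=-1$, with $ds^2=\det(dq)$. A pair $(P,P')\in SL(2,\mathbb R)\times SL(2,\mathbb R)$ acts by $q\to PqP'^{\,T}$, and we call its two factors the left and right sectors. The parametrization

$$q=e^{u\Lambda_L}\begin{pmatrix}1/z&0\\0&-z\end{pmatrix}\big(e^{v\Lambda_R}\big)^T,\qquad \Lambda_{L,R}=\begin{pmatrix}0&m_{L,R}\\1&0\end{pmatrix} \tag{2}$$

gives${}^{12}$

$$z^2ds^2=dz^2-(du-m_Rz^2dv)(dv-m_Lz^2du). \tag{3}$$

For small $z$ this is the BTZ metric, with $u,v=(t\pm\phi)/2$, $m_{L,R}=M\mp J$ and $4z^2r^2=(1+m_Lz^2)(1+m_Rz^2)$. The identification $(u,v)\sim(u+\pi,v-\pi)$ is made by

$$\Omega=(e^{\pi\Lambda_L},e^{-\pi\Lambda_R}),\qquad k_{L,R}\equiv{\rm tr}\,\Omega_{L,R}=2\cosh\big(\pi\sqrt{m_{L,R}}\big). \tag{4}$$

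Both traces are positive by (1). From now on these exterior coordinates carry primes.

Unprimed coordinates refer to (2) with $m_L=m_R=-1$, which is global AdS space with its axis at $z=1$. Then $e^{u\Lambda}$ is the rotation matrix $R(u)$, whose first column is $e(u)=(\cos u,\sin u)^T$. The element $\tau(u,v)=(R(u),R(v))$ translates the coordinates. In particular, $\tau(\mu,-\mu)$ rotates by $2\mu$ about the geodesic $R(s)\sigma$, where $\sigma={\rm diag}(1,-1)$. Its conjugate by $(P,P')$ rotates about the geodesic $PR(s)\sigma P'^{\,T}$.

We give $O$ the cone angle $2\alpha<\pi$, so that points are identified by $\omega=\tau(\alpha,-\alpha)$. Take $\alpha$ so near $\pi/2$ that, in each sector,

$$0<c<k,\qquad ck<\tfrac12,\qquad{\rm where}\quad c=2\cos\alpha . \tag{5}$$

We drop the label $L$ or $R$ from formulas that hold in both sectors. Define $g$, $\Pi$, $h$ and $p$ by

$$g=\frac{k-c}{\sin\alpha},\qquad \Pi=\begin{pmatrix}1&-g\\0&1\end{pmatrix},\qquad h(u)^2=\cos^2u+p^2\sin^2u,\qquad h(\alpha)^2=\frac ck . \tag{6}$$

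By (5), $g>0$ and $0<p<1$. It follows from (6) that $g\,h(\alpha)^2=(1-p^2)\sin2\alpha$.

Put $z=\epsilon\zeta$, with $\epsilon$ small. Then $\epsilon q=R(u)\,{\rm diag}(1/\zeta,-\epsilon^2\zeta)\,R(v)^T$. Near a matrix of rank one, $u$, $v$ and the two diagonal entries are analytic coordinates on the space of matrices, and the same is true of the primed parametrization. On bounded regions the action of $(P,P')$ therefore depends smoothly on $P$, $P'$ and $\epsilon^2$. It has the form

$$(u,v,\zeta)\to\Big(f(u),\ \tilde f(v),\ \zeta\sqrt{\partial_uf\,\partial_v\tilde f}\,\Big)+O(\epsilon^2), \tag{7}$$

where $e(f(u))$ is parallel to $Pe(u)$ and $e(\tilde f(v))$ is parallel to $P'e(v)$. Branches are chosen by continuity. All constants in our estimates depend only on $M$, $J$ and $\alpha$.

To write the matching conditions, consider the model shell $\zeta_0\le\zeta\le2$, $(u,v)\in\mathbb R^2$, where $\zeta_0=\frac12\min(h_L(\alpha),h_R(\alpha))$. Divide it into columns $C_{ij}$ lying over the squares $[i\alpha,(i+1)\alpha]\times[j\alpha,(j+1)\alpha]$. In the walls between the columns draw the arcs

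$$\begin{aligned}A:&\quad u=i\alpha,\quad \zeta=h_R(v-j\alpha),\quad |v-j\alpha|\le\alpha,\quad i+j\ {\rm even},\\ B:&\quad v=j\alpha,\quad \zeta=h_L(u-i\alpha),\quad |u-i\alpha|\le\alpha,\quad i+j\ {\rm odd}.\end{aligned} \tag{8}$$

Modulo $\omega$ they form two lines. Both lines meet the vertical edge over $(i\alpha,j\alpha)$, one at $\zeta=1$ and the other at $\zeta=h(\alpha)<1$, so they are disjoint. The inner one is $A$ if $i+j$ is even and $B$ if it is odd. Each wall is cut by its line into an inner half (larger $\zeta$) and an outer half.

As in ref. (5), give each column embedding coordinates by parallel transport, here from the inner region. They agree across inner half-walls. Across outer half-walls they jump by a Wilson loop, which we call $a_{ij}$ from $C_{i-1,j}$ to $C_{ij}$, and $b_{ij}$ from $C_{i,j-1}$ to $C_{ij}$. The sources cut each vertical edge into three intervals. There is no holonomy around any of these intervals precisely when

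$$\begin{aligned}a_{ij}&=a_{i,j-1},& b_{ij}&=a_{ij}\,b_{i-1,j}\,a_{ij}^{-1}&&(i+j\ {\rm even}),\\ b_{ij}&=b_{i-1,j},& a_{ij}&=b_{ij}\,a_{i,j-1}\,b_{ij}^{-1}&&(i+j\ {\rm odd}).\end{aligned} \tag{9}$$

This is the usual action of braids on holonomies.${}^{13}$ We also require

$$a_{i+1,j-1}=\omega a_{ij}\omega^{-1},\qquad b_{i+1,j-1}=\omega b_{ij}\omega^{-1}. \tag{10}$$

By (9) there are elements $E_{ij}$, unique up to a common left factor, with $E_{ij}a_{ij}=E_{i-1,j}$ and $E_{ij}b_{ij}=E_{i,j-1}$. They convert the coordinates of the columns into a single exterior system. By (10), $E_{i+1,j-1}\,\omega E_{ij}^{-1}$ is independent of $i$ and $j$. It is the loop around all three sources, and equals $E_{ij}K_{ij}E_{ij}^{-1}$ with

$$K_{ij}=b_{ij}\,\omega\,a_{ij}^{-1}. \tag{11}$$

Call a solution of (9) and (10) *admissible* if it meets the following three conditions, uniformly in $i$ and $j$.

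First, $a_{ij}$ is conjugate to $\tau(\mu_A,-\mu_A)$ and $b_{ij}$ to $\tau(-\mu_B,\mu_B)$, with $0<\mu_{A,B}=O(\epsilon^2)$, and $K_{ij}$ has the traces $k_{L,R}$.

Second, there are vectors $d_n\in\mathbb R^2$ with $d_{n+1}-d_n=O(\epsilon^2)$ such that, when $(u,v)$ is measured from $d_{i+j}$,

$$a_{ij}=\big(R(i\alpha)\Pi_LR(-i\alpha),\,1\big)+O(\epsilon^2),\qquad b_{ij}=\big(1,\,R(j\alpha)\Pi_RR(-j\alpha)\big)+O(\epsilon^2). \tag{12}$$

Third, in the same coordinates the geodesics fixed by $a_{ij}$ and $b_{ij}$ lie within $O(\epsilon^2)$, in the $C^1$ norm, of the corresponding arcs (8), slightly prolonged.

We now find a periodic admissible solution. Choose the masses by

$$\sin\mu_A=\epsilon^2g_Lp_R,\qquad \sin\mu_B=\epsilon^2g_Rp_L . \tag{13}$$

Let $(\mu,\nu)$ mean $(\mu_A,\mu_B)$ in the left sector and $(\mu_B,\mu_A)$ in the right. In each sector introduce unknowns $\gamma,\beta,V$, put $U=\alpha+V$, and define

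$$N=\begin{pmatrix}\cos\mu&-\gamma\\ \gamma^{-1}\sin^2\mu&\cos\mu\end{pmatrix},\qquad W=\begin{pmatrix}\cos\nu&\beta\sin\nu\\-\beta^{-1}\sin\nu&\cos\nu\end{pmatrix}. \tag{14}$$

For $\gamma,\beta>0$ these are conjugates of $R(\mu)$ and $R(-\nu)$ by diagonal matrices. With $\tau_{ij}=\tau(iU_L+jV_L,\ jU_R+iV_R)$, set

$$\begin{aligned}a_{i,j-1}=a_{ij}&=\tau_{ij}\,(N_L,W_R)\,\tau_{ij}^{-1}&&(i+j\ {\rm even}),\\ b_{i-1,j}=b_{ij}&=\tau_{ij}\,(W_L,N_R)\,\tau_{ij}^{-1}&&(i+j\ {\rm odd}).\end{aligned} \tag{15}$$

Condition (10) holds because $U-V=\alpha$. Conditions (9) say, in each sector, that $R(-U)NR(-U)$ commutes with $W$ and that $R(-V)WR(-V)$ commutes with $N$.

All these matrices have the form $\left(\begin{smallmatrix}d&-y\\ \tilde y&d\end{smallmatrix}\right)$. Two such matrices commute when their pairs $(y+\tilde y,\ y-\tilde y)$ are proportional. Multiplication by $R(-U)$ on both sides preserves $y-\tilde y$ and changes $y+\tilde y$ into $(y+\tilde y)\cos2U-2d\sin2U$. Adding the condition on the total loop, we obtain

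$$\begin{aligned}&\Big(\gamma+\frac{\sin^2\mu}{\gamma}\Big)\cos2U-2\cos\mu\,\sin2U=\Big(\gamma-\frac{\sin^2\mu}{\gamma}\Big)\frac{\beta^2+1}{\beta^2-1},\\ &(\beta+\beta^{-1})\sin\nu\,\cos2V+2\cos\nu\,\sin2V=(\beta-\beta^{-1})\sin\nu\;\frac{\gamma^2+\sin^2\mu}{\gamma^2-\sin^2\mu},\\ &{\rm tr}\,\big(R(U)\,W\,R(-V)\,N^{-1}\big)=k .\end{aligned} \tag{16}$$

At $\mu=\nu=0$ the second equation is solved by $V=0$. The third then reads $c+\gamma\sin\alpha=k$, so $\gamma=g$. The first is solved by $\beta=p$, in view of the identity following (6). Taken in this order, the equations have a triangular Jacobian with nonzero diagonal. The implicit function theorem therefore gives an exact solution, analytic in $\epsilon^2$, with

$$V=O(\epsilon^2),\qquad \gamma=g+O(\epsilon^2),\qquad\beta=p+O(\epsilon^2). \tag{17}$$

This proves (12), with $d_n=n(V_L,V_R)$.

The geodesic fixed by $(N_L,W_R)$ is $q(s)={\rm diag}(\lambda,\lambda^{-1})\,R(s)\,\sigma\,{\rm diag}(\beta_R^{1/2},\beta_R^{-1/2})$, with $\lambda^2=\gamma_L/\sin\mu_A$. By (13) and (17),

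$$\epsilon\,q(s)=e(0)\,\big(\cos s,\ p_R^{-1}\sin s\big)+O(\epsilon^2). \tag{18}$$

Comparison with $\zeta^{-1}e(u)e(v)^T$ gives $u=0$ and $\zeta=h_R(v)$, up to $O(\epsilon^2)$. Transposition gives the corresponding result for $B$. The solution (15) is thus admissible. The shift $(i,j)\to(i+1,j+1)$ merely conjugates it by a translation, so it is periodic.

Holonomies need not come from a nondegenerate metric. Our next task is to show that, for small $\epsilon$, every admissible solution gives a spacetime obeying (i)–(iv). We adapt the standard method of deforming a geometric structure along with its holonomy.${}^{14}$ We seek maps of the columns into AdS space which, in the coordinates $x=(u,v,\zeta)$, have the form

$$D_{ij}(x)=x+d_{i+j}+\delta_{ij}(x),\qquad \sup|\delta_{ij}|+{\rm Lip}\,\delta_{ij}=O(\epsilon^2). \tag{19}$$

They must agree on inner half-walls, differ by $a_{ij}$ or $b_{ij}$ on outer half-walls, commute with $\omega$, and carry the arcs (8) into the fixed geodesics.

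We build them on the vertices, edges, faces and columns in turn. On the inner face $\zeta=2$, let $D$ be the translation by $d(u+v)$, where $d(n\alpha)=d_n$ and $d$ is linear in between. Where a source meets a vertical edge, pick one of the four columns, and choose there a point of its geodesic within $O(\epsilon^2)$ of the model position. By (9), the gluing rules give consistent images in the other three columns, and these lie on the required geodesics. Map each arc to the geodesic segment between its chosen ends, with $v$ (for $A$) or $u$ (for $B$) changing at a constant rate.

For every other cell, pick one adjacent column. If the cell is a vertex, put $\delta=0$ there. Otherwise $\delta$ is already known on its boundary, and McShane's theorem${}^{15}$ extends each component without increasing its Lipschitz constant or its supremum. Define $D$ in the other adjacent columns by the gluing rules, which are consistent by (9).

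The bound in (19) survives these steps for two reasons. By (7) and (12), each gluing map is within $O(\epsilon^2)$, in $C^2$, of a smooth map that fixes its wall pointwise. Also, any two points on the boundary of a face or column are joined in that boundary by a path of length at most a constant times their distance, so Lipschitz bounds on adjoining cells combine. We make the choices once in each orbit of $\omega$, and for the periodic solution once in each orbit of both $\omega$ and the time shift.

Near a point which is not on a source, bring all the adjacent maps to one column by the gluing rules. At $\epsilon=0$ the result has the form (7), with $f$ and $\tilde f$ increasing, piecewise smooth and continuously differentiable. Such a map is bi-Lipschitz, and it stays so under a perturbation with a small Lipschitz constant. By invariance of domain we obtain charts, and they differ by isometries that preserve the time orientation. The shell is therefore locally AdS away from $A$ and $B$.

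To find the cone angle of $A$, take a model loop of fixed size around it. Start on the outer half-wall, pass through $C_{ij}$ to the inner half-wall, and return through $C_{i-1,j}$. The image runs from a point $a_{ij}y$ to the point $y$. Close it with the path $a_{ij}^sy$, $0\le s\le1$, which turns through exactly $2\mu_A$ about the geodesic. By (12) this path has length $O(\epsilon^2)$ in the coordinates $x$, since the limiting maps fix the wall. The closed curve is thus $O(\epsilon^2)$ from the model loop, and it links the geodesic once.

The frames $(\partial_v,-\partial_\zeta,\partial_u)$ and $(\partial_t,\partial_r,\partial_\phi)$ have the same orientation, so the loop turns in the same sense as $a_{ij}^s$. The angle swept by the original loop is therefore $2\pi-2\mu_A$.

A neighborhood of any point of $A$ now maps continuously to the standard cone of this angle. The map is a local isometry off the line and is injective on the line. By the bi-Lipschitz property on each side of the wall, only the line goes to the axis. Over a small punctured tube the map is consequently proper, and so is a covering. It sends a meridian to a meridian, so it is an isometry. The same argument with $u$ and $v$ exchanged shows that $B$ has deficit $2\mu_B$.

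To the inner face we attach the region $z\ge2\epsilon$ of the cone around $O$. For the outer face, first let $\epsilon=0$. The left component of $K_{00}$ and the inverse of its right component are both of the form $R(\alpha)\Pi^{-1}$, which sends $e(0)$ to $e(\alpha)$. Its conjugate $R(\alpha/2)\Pi^{-1}R(\alpha/2)$ has diagonal entries $k/2$ and a positive lower left entry. So does $e^{\pi\Lambda}$, by (1). Hence some $S=\Delta R(-\alpha/2)$, with $\Delta$ positive and diagonal, conjugates $R(\alpha)\Pi^{-1}$ to $e^{\pi\Lambda}$.

Let $y=Se(\alpha)$. Then $e^{-\pi\Lambda}y=Se(0)=\sigma y$. Since $\sigma\Lambda\sigma=-\Lambda$, the vector $e^{-\pi\Lambda/2}y$ is fixed by $\sigma$ and is parallel to $e(0)$. As $u$ runs from $0$ to $\alpha$, the direction of $Se(u)$ therefore sweeps the same arc of the right half-plane as $e^{u'\Lambda}e(0)$ with $|u'|\le\pi/2$. This defines a diffeomorphism $u'=F(u)$, which we extend by $F(u+\alpha)=F(u)+\pi$.

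For $\epsilon>0$, $K_{ij}$ has exactly the traces of $\Omega$ and is $O(\epsilon^2)$ from its limit, whose components are not central. It is therefore conjugated to $\Omega$ by an element $S_{ij}$ within $O(\epsilon^2)$ of $(S_LR(-i\alpha),\,S_RR(-j\alpha))$, apart from the translation by $d_{i+j}$. Normalize $E_{00}=S_{00}$. The element $S_{ij}a_{ij}S_{i-1,j}^{-1}$ commutes with $\Omega$ and is close to $(e^{-\pi\Lambda_L},1)$, so it translates $(u',v')$ by $(-\pi,0)+O(\epsilon^2)$. The same holds across the other walls, with $(0,-\pi)$. The maps $E_{ij}D_{ij}$ thus fit together on the outer face, where they give

$$(u',v')=\big(F_L(u),F_R(v)\big)+\psi(u,v),\qquad {\rm Lip}\,\psi=O(\epsilon^2). \tag{20}$$

This is a bi-Lipschitz homeomorphism of the plane, and it carries $\omega$ to the shift $(\pi,-\pi)$. The outer face is consequently a graph $z'=\epsilon H(u',v')$, where $H$ is uniformly Lipschitz and lies between positive constants. We attach the BTZ region $0<z'\le\epsilon H$ and divide by $\omega$. This proves (i) and (ii).

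We turn to the causal structure. On the shell let $T=u+v$, in the model coordinates. A causal curve is Lipschitz in these coordinates. Almost every value of its parameter is a density point of the set on which it lies in one closed column or attached region, so it is enough to estimate velocities there. In a chart, (3) shows that a future directed causal velocity obeys

$$\dot u,\ \dot v\ \ge\ -O(\epsilon^2)\,(\dot u+\dot v),\qquad \epsilon|\dot\zeta|\le\dot u+\dot v . \tag{21}$$

By (19), the model velocity differs from the chart velocity by $O(\epsilon)(\dot u+\dot v)$. Hence $\dot T\ge\frac12(\dot u+\dot v)$.

On the inner face $T$ is an increasing bi-Lipschitz function of $t$, and we extend it inward as that function. We extend it outward independently of $z'$. By (20) it then equals $F_L^{-1}(u')+F_R^{-1}(v')$ plus a function with Lipschitz constant $O(\epsilon^2)$. Since (21) holds in the primed coordinates also, $\dot T$ is at least a positive constant times $\dot u'+\dot v'$.

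For fixed $\epsilon$, the coordinate speed of every causal curve is thus bounded by a multiple of $\dot T$. Each slab $T_1\le T\le T_2$ is compact once the boundary $z'=0$ is added. A causal curve on which $T$ stays bounded therefore has an end point, in the spacetime or at infinity. This proves (iii).

From any point of the inner cone a radial light ray reaches the shell. In the shell, follow the model line $(u+s,\ v+s,\ \zeta-s/2\epsilon)$. Its chart velocity has $\dot u,\dot v=1+O(\epsilon)$ and $\dot z=-\frac12+O(\epsilon^2)$, so it is timelike, and it reaches the outer face. From there follow the same line in the primed coordinates. It is timelike, it remains below the graph because $H$ is uniformly Lipschitz, and it reaches $z'=0$. The time-reversed argument gives signals from infinity, which proves (iv).

For the periodic solution the construction is invariant under $(i,j)\to(i+1,j+1)$, which acts on both attached regions by translations. This isometry advances $T$ by $2\alpha$, and (v) follows.

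It remains to prove stability. The two sectors evolve independently, and they have the same form once $A$ and $B$ are exchanged and $i+j$ is shifted by one. We treat the left sector. Write $a=a_{0n}$ and $b=b_{0n}$, and consider the Wilson loops around pairs of sources,

$$x_1={\rm tr}\,(a^{-1}b),\qquad x_2={\rm tr}\,(a^{-1}\omega),\qquad x_3={\rm tr}\,(b\,\omega). \tag{22}$$

With $t_{A,B}=2\cos\mu_{A,B}$, they lie on the Fricke surface${}^{16}$

$$\begin{gathered}\mathcal F\equiv x_1^2+x_2^2+x_3^2+x_1x_2x_3-c_1x_1-c_2x_2-c_3x_3+c_0=0,\\ c_1=t_At_B+ck,\qquad c_2=t_Ac+t_Bk,\qquad c_3=t_Bc+t_Ak,\\ c_0=t_A^2+t_B^2+c^2+k^2+t_At_Bck-4 .\end{gathered} \tag{23}$$

Let $s_i$ be the involution that replaces $x_i$ by $x_i-\partial_i\mathcal F$. It preserves $\mathcal F$ and reverses the area form $dx_1\wedge dx_2/\partial_3\mathcal F$ on each level surface.

Put $\tilde b=\omega^{-1}b\omega$. By (9) and (10), the next pair is $(\tilde ba\tilde b^{-1},\tilde b)$ if $n$ is even, and $(a,a\tilde ba^{-1})$ if $n$ is odd. The Cayley-Hamilton theorem gives

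$${\rm tr}\,(XZ^{-1}YZ)={\rm tr}X\,{\rm tr}Y+{\rm tr}Z\,{\rm tr}(XYZ)-{\rm tr}(XZ)\,{\rm tr}(YZ)-{\rm tr}(XY). \tag{24}$$

Apply this to the triples $(a^{-1},b,\omega)$, $(a^{-1},\omega,\tilde b)$ and $(\omega,\tilde b,a^{-1})$. The two steps are then seen to be $s_2s_1$ and $s_3s_1$. One period is the area preserving map

$$\Phi=s_3\,(s_1s_2s_1), \tag{25}$$

and the periodic solution is a fixed point of $\Phi$. We will apply KAM theory to it, as has been done for compact character varieties in ref. (17).

First set $t_A=t_B=2$, and call the resulting map $\Phi_0$. The point $x=(2,k,c)$ is a critical point of $\mathcal F$. The Hessian there has positive diagonal entries and determinant $-2(k-c)^2$, so its signature is $(+,+,-)$. With $\tilde x_1=c_1-x_2x_3-x_1$, the two involutions in (25) have the fixed surfaces

$$2x_3+x_1x_2=c_3,\qquad 2x_2+\tilde x_1x_3=c_2 . \tag{26}$$

At a common fixed point their derivatives are reflections $1-e_i\otimes\ell_i$. Here $\ell_1,\ell_2$ are the differentials of the left sides of (26), $e_1=(0,0,1)$ and $e_2=(-x_3,1,0)$. The product has eigenvalues $1,e^{\pm i\theta}$, where

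$$2+2\cos\theta=\ell_1(e_2)\,\ell_2(e_1)=(x_1-x_2x_3)(\tilde x_1-x_2x_3). \tag{27}$$

At the critical point this equals $(2-ck)^2$, so $0<\theta<\pi/2$ by (5). In particular $\ell_1$ and $\ell_2$ are independent, and (26) defines a smooth curve of fixed points.

The angle $\theta$ varies to first order along this curve. At the critical point a tangent vector satisfies $k\,\delta x_1=c\,\delta\tilde x_1=-2(\delta x_2+\delta x_3)$, and hence

$$\delta(x_2x_3)=c\,\delta x_2+k\,\delta x_3=2\Big(\frac1k+\frac1c\Big)(\delta x_2+\delta x_3). \tag{28}$$

If this vanished, the tangent vector would vanish, because $k\ne c$. By (27), $\delta(2\cos\theta)=-3(2-ck)\,\delta(x_2x_3)$, which is therefore not zero.

The linear part of $\Phi_0$ preserves the Hessian. We may thus choose coordinates $(w,Z)\in\mathbb R\times\mathbb C$, centered at the critical point, in which it is $(w,e^{i\theta}Z)$ and $\mathcal F=|Z|^2-w^2+\cdots$. There are no resonances of order three or less, so a quadratic change of coordinates brings $\Phi_0$ to the form

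$$w\to w+\kappa_1w^2+\kappa_2|Z|^2+\cdots,\qquad Z\to e^{i\theta}Z\,(1+\kappa_3w)+\cdots, \tag{29}$$

with cubic remainders. The curve of fixed points is tangent to the $w$ axis, so $\kappa_1=0$. Its multipliers show that $\kappa_3=i\kappa$, where $\kappa=d\theta/dw$ is real and nonzero. Invariance of $\mathcal F$ at cubic order, averaged over the phase of $Z$, gives $\kappa_2={\rm Re}\,\kappa_3=0$.

Now restore the masses (13). They change $t_A$, $t_B$ and the critical point by $O(\epsilon^4)$. We center the coordinates on the new critical point, which is fixed by every $s_i$. On the periodic solution $b=1+\epsilon^2X+O(\epsilon^4)$, with $X$ traceless and nonzero. To order $\epsilon^2$, this solution is displaced from the critical point by

$$\epsilon^2\,\big({\rm tr}(X\Pi^{-1}),\ -{\rm tr}(X\omega\Pi^{-1}),\ {\rm tr}(X\omega)\big). \tag{30}$$

The matrices $1,\Pi^{-1},\omega,\omega\Pi^{-1}$ span all $2\times2$ matrices, since $\Pi$ and $\omega$ have no common eigenvector. The vector (30) is therefore nonzero. It is fixed by the linear part of $\Phi_0$, so it has the form $\epsilon^2(w_*,0)$ with $w_*\ne0$.

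Rescale $w$ and $Z$ by $\epsilon^2$. The Fricke surface near the periodic solution becomes $w=w_*\sqrt{1+|Z|^2/w_*^2}+O(\epsilon^2)$. On it $\Phi$ is

$$Z\to Z\exp\Big[i\theta+i\epsilon^2\kappa\,w_*\sqrt{1+|Z|^2/w_*^2}\,\Big]+O(\epsilon^4), \tag{31}$$

where the remainder is analytic on a fixed neighborhood of $Z=0$. For small $\epsilon$ the fixed point is elliptic, its multipliers are not roots of unity of order four or less, and its first Birkhoff coefficient is $\epsilon^2\kappa/2w_*+O(\epsilon^4)\ne0$.

Moser's twist theorem${}^{18}$ states that such a fixed point of an analytic area preserving map is surrounded by arbitrarily small invariant closed curves, and that this holds uniformly under small changes of the parameters of the map. Fix $\epsilon$. If the initial traces and the parameters $(\mu_A,\mu_B,\alpha,k_L,k_R)$ are close enough to those of the periodic solution, the traces in both sectors stay as close to their periodic values as we please, for all positive and negative $n$.

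The matrices then stay close as well, up to translations. Indeed, for elliptic $a$ and $b$ with angles near the given ones, bounds on $x_2$ and $x_3$ bound the distances of their fixed points in the hyperbolic plane from that of $\omega$. The matrices thus lie in a compact set, and it suffices to consider a limit with exactly the periodic traces. Irreducible real triples with equal traces are conjugate in $GL(2,\mathbb R)$. The conjugating matrix commutes with $R(\alpha)$, so it is a multiple of a rotation.

These rotations define the vectors $d_n$, modulo $\pi$ in each component. The recursion (9) is continuous and only $\pm1$ commutes with the periodic triple, so we can choose $d_{n+1}-d_n$ close to $(V_L,V_R)$. The fixed geodesics depend continuously on the matrices. The perturbed solution is therefore admissible for its own values of $M$, $J$ and $\alpha$, and the reconstruction given above applies to it. This proves (vi).

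The heavy central source can be avoided if two more sources are allowed. Take the double cover of the periodic spacetime, branched along $O$. It contains two copies each of $A$ and $B$, and a central source of deficit $2\pi-4\alpha$. Its exterior has mass $4M$ and spin $4J$, and it inherits (ii)–(v). We may take $\alpha$ as near $\pi/2$, and then $\epsilon$ as small, as we like. Hence every BTZ exterior with $M>|J|-1$ belongs to a periodic, horizonless system of five sources whose rest masses are all arbitrarily small.

We have shown that the multi-source matching conditions have exact geometric solutions which reproduce every BTZ exterior with timelike sources alone, and that no value of the total Wilson loop forces a black hole to form. The mechanism can be read off at $\epsilon=0$. A source deflected at every passage would be governed by $R(\alpha)\Pi^{-1}$, which is hyperbolic in the black hole range. Our sources are deflected only at alternate passages, and are governed by $R(2\alpha)\Pi^{-1}$, whose trace $ck-2$ is elliptic. We have not estimated how small $\epsilon$ must be, and we claim stability only for the three-body solution. The two-body conjecture of ref. (9) is unaffected; if it is true, three is the least number of particles for which the holonomy criterion can fail.
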